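\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\asc}{\alpha_{\mathrm{sc}}}
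\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{From Kemeny's Constant to the Spectral Gap:\\ The Braess Transition in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bodirsky, Ciardo, and Kang showed that Braess's paradox for Kemeny's constant disappears from $G(n,p)$ once the expected degree exceeds a constant multiple of $\log n$. For the spectral gap, the paradox is common even at constant density. The two parameters are the cases $q=1$ and $q=\infty$ of the inverse spectral moments $F_q=\sum_{j\ge2}(1-\lambda_j)^{-q}$. These authors asked for which $q=q(n)$ paradoxical edges and nonedges appear, when they form a positive proportion, and how the answers depend on $p$.

We answer these questions whenever $np\ge(\log n)^{C}$ and $p$ is bounded away from $1$. For every $q\in(0,\infty]$, the proportions of paradoxical edges and nonedges both equal $\Phi(-\tau)+o(1)$, where $\Phi$ is the normal distribution function and $\tau$ is an explicit ratio of Bessel functions. The proportion rises from $0$ to $1/2$ at $q\asymp n^{1/2}p^{-1/6}$. The formula stays accurate far into the tail, and this gives sharp thresholds for the first paradoxical nonedge and the first paradoxical edge.

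In a sparse graph, the transition is governed by the top $\Theta(np)$ eigenvalues. The main step of the proof is a square-root law for their number, valid down to the optimal scale up to logarithmic factors. It is derived from an identity that does not require knowing where the spectral edge is.
\end{abstract}

\tableofcontents

\section{Introduction}

Adding an edge to a graph can make its random walk slower. This is the random-walk form of Braess's paradox~\cite{Braess}, and whether it occurs depends on how slowness is measured. Let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ be the transition-matrix eigenvalues of a connected graph $G$. Kemeny's constant $\sum_{j\ge2}(1-\lambda_j)^{-1}$ is the mean time needed to hit a target drawn from the stationary distribution. The relaxation time $(1-\lambda_2)^{-1}$ controls convergence to equilibrium. Both belong to the family
\[
 F_q(G):=\sum_{j\ge2}(1-\lambda_j)^{-q}\quad(0<q<\infty),\qquad
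 F_\infty(G):=\lim_{q\to\infty}F_q(G)^{1/q}=\frac1{1-\lambda_2}.
\]

\paragraph*{Braess edges and nonedges.}
Call a nonedge $uv$ \emph{$q$-Braess} if $F_q(G+uv)>F_q(G)$. Call an edge $e$ \emph{$q$-Braess} if $G-e$ is connected and $F_q(G-e)<F_q(G)$. Let $G\sim G(n,p)$, and write $d=(n-1)p$.

For $q=1$, Bodirsky, Ciardo, and Kang~\cite{BCK} proved that Braess edges disappear at $d=C^*\log n$ and Braess nonedges at $d=2C^*\log n$, where $C^*=1/(1-\log2)$. For $q=\infty$ and fixed $p$, Chung conjectured that a positive proportion of the edges are Braess with high probability (whp); see~\cite[Conjecture~1]{ERS}. Eldan, R\'acz, and Schramm~\cite{ERS} proved the analogue for nonedges, and Rudelson~\cite{Rud} raised their lower bound on the proportion to $1/2-o(1)$.

A transition must therefore take place as $q$ grows. Locating it is the problem posed in~\cite[\S5]{BCK}. That paper treats fixed $q$ at fixed density, and asks when Braess pairs emerge, when they become a positive proportion, and what happens when the density varies as well.

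\paragraph*{Contributions.}
Fix $p_0<1$. Throughout, we assume that
\begin{equation}\label{eq:standing}
 d\ge(\log n)^{C_0}\qquad\text{and}\qquad p\le p_0,
\end{equation}
where $C_0$ is a sufficiently large absolute constant. With $I_k$ denoting the modified Bessel function, set
\begin{equation}\label{eq:tau}
 \theta:=q\sqrt{\frac{1-p}{d}},\qquad
 \tau:=\frac{I_2(2\theta)}{\sqrt{p(1-p)\sum_{k\ge3}k^2I_k(2\theta)^2}},
\end{equation}
and let $\tau:=0$ if $q=\infty$. In the next two theorems, $q=q(n)\in(0,\infty]$ is arbitrary.

\begin{theorem}[Crossover law]\label{thm:crossover}
Whp, the proportion of edges of $G$ that are $q$-Braess and the proportion of nonedges that are $q$-Braess both equal $\Phi(-\tau)+o(1)$.
\end{theorem}

\begin{theorem}[Thresholds for Braess edges and nonedges]\label{thm:threshold}
Let $\mathfrak m=p\binom n2$.
\begin{enumerate}
\item If $\mathfrak m\,\Phi(-\tau)\to0$, then whp $G$ has no $q$-Braess edge.
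\item If $\mathfrak m\,\Phi(-\tau)\to\infty$, then whp $G$ has $(1+o(1))\,\mathfrak m\,\Phi(-\tau)$ edges that are $q$-Braess.
\end{enumerate}
The same holds for nonedges with $\mathfrak m=(1-p)\binom n2$. In particular, the sharp thresholds are $\tau=\sqrt{2\log(nd)}$ for edges and $\tau=2\sqrt{\log n}$ for nonedges.
\end{theorem}

The Bessel estimates in Appendix~\ref{app:glossary} give $p(1-p)\tau^2\sim\theta^{-2}$ as $\theta\to0$, and $p(1-p)\tau^2\sim\sqrt{2/\pi}\,\theta^{-3/2}$ as $\theta\to\infty$. We can thus restate the results in terms of
\[
 q_*:=(2/\pi)^{1/3}\,n^{1/2}p^{-1/6}.
\]

\begin{corollary}\label{cor:explicit}
The following hold whp.
\begin{enumerate}
\item Both proportions are $o(1)$ if $q/q_*\to0$, and $1/2+o(1)$ if $q/q_*\to\infty$. If $p\to0$, they equal $\Phi\bigl(-(q_*/q)^{3/4}\bigr)+o(1)$.
\item If $p\log n\to0$, then Braess nonedges appear at the sharp threshold $q=q_*(4\log n)^{-2/3}$, and Braess edges at the sharp threshold $q=q_*(2\log(nd))^{-2/3}$.
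\item If $p\log n\to\infty$, then both appear at the sharp threshold $q=\frac{1}{2(1-p)}\sqrt{n/\log n}$.
\end{enumerate}
\end{corollary}

Figure~\ref{fig:phases} shows the resulting phases. The endpoint $q=\infty$ gives Chung's prediction, with limiting proportion $1/2$, throughout the range~\eqref{eq:standing}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,align=center]
\draw[->] (0,0)--(14.4,0) node[right]{$q$};
\foreach \x in {3.2,7,10.8} \draw (\x,-.12)--(\x,.12);
\node[below] at (3.2,-.12) {$q_*(4\log n)^{-2/3}$};
\node[below] at (7,-.12) {$q_*(2\log(nd))^{-2/3}$};
\node[below] at (10.8,-.12) {$\asymp q_*$};
\node at (1.6,.65) {No paradox};
\node at (5.1,.65) {Nonedges only};
\node at (8.9,.65) {Edges and nonedges,\\ proportion $o(1)$};
\node at (12.6,.65) {Half of the edges\\ and nonedges};
\end{tikzpicture}
\caption{The phases of the $q$-Braess paradox when $p\log n\to0$. Kemeny's constant lies at the far left and the spectral gap at the far right.}
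\label{fig:phases}
\end{figure}

The proofs rely on the following description of the slowest modes of the walk.

\begin{theorem}[Square-root law]\label{thm:edge}
Let $\eta\to0$ with $n\eta^{3/2}\ge(\log n)^{C_0}$. Then whp
\[
 \bigl|\bigl\{j\ge2:\ \lambda_2-\lambda_j\le\eta\sqrt{(1-p)/d}\,\bigr\}\bigr|
 =\Bigl(\frac2{3\pi}+o(1)\Bigr)n\eta^{3/2}.
\]
\end{theorem}

\paragraph*{Proof strategy.}
Rescale the nontrivial spectrum so that it fills $[-2,2]$. Then $F_q$ is essentially the sum of $e^{\theta x}$ over the eigenvalues $x$. We show that inserting an edge changes this sum by a negative drift plus a sum of independent random variables. The number $\tau$ is the ratio of the drift to the standard deviation.

When $p\to0$, the transition takes place at $\theta\asymp p^{-2/3}$, so it involves a window of width $p^{2/3}$ at the top of the spectrum. In sparse graphs, this window is much narrower than the error in the semicircle law. It can even be narrower than the random fluctuations of the edge. We therefore measure all distances from the second eigenvalue itself. Let $a(t)$ and $b(t)$ be the mean inverse square and the mean inverse cube of the distances from the eigenvalues to the point lying $t$ above it. In Section~\ref{sec:edge} we prove that $b\approx a^3$, by applying a Wronskian to the resolvent equation and resampling one edge. Corrections to the position of the spectral edge never have to be computed. Since $a'=-2b$, the identity integrates to the square-root law.

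Sections~\ref{sec:prelim} and~\ref{sec:uniform} contain the required resolvent estimates. Section~\ref{sec:main} derives the perturbation formula and counts Braess pairs. For the largest exponents, we use convexity instead, together with the fact that every combination of the top eigenvectors has nearly Gaussian entries.

\paragraph*{Related work.}
The paradox for Kemeny's constant was introduced by Kirkland and Zeng~\cite{KZ}; see~\cite{BCK} for the later literature. Our treatment of large exponents builds on the variational criterion of~\cite{ERS} and on their passage from additions to deletions.

For adjacency matrices of polylogarithmic degree, the local semicircle law is due to Erd\H os, Knowles, Yau, and Yin~\cite{EKYY}. Our Lemma~\ref{lem:local} adapts their argument, using the induction on scales of~\cite{BKY}. The global law for the sparse normalised Laplacian is studied in~\cite{CCZ}. The spectral edge of sparse adjacency matrices was analysed in~\cite{LS,HLY,Lee,HY} by constructing self-consistent equations of increasing order, which reaches $d\ge n^{\delta}$. Theorem~\ref{thm:edge} is less precise than the Tracy--Widom limits obtained there, but it allows polylogarithmic degrees and the dependence caused by normalising. Comparing resampled edges with an exact tree relation is also central to the work on regular graphs in~\cite{HMY}.

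Gaussian limits for entries of functions of Wigner matrices appear in~\cite{PRS}. Lemma~\ref{lem:gaussian} is in the spirit of the theorem of Backhausz and Szegedy on almost-eigenvectors~\cite{BS}. Its proof compares a sparse optimisation problem with a Gaussian one, as in~\cite{DMS}.

\paragraph*{Notation.}
We write $\one$ for the all-one vector, $J=\one\one^\top$, and $\|\cdot\|$ for the Euclidean and operator norms. Sums over $u\sim v$ and $u\not\sim v$ run over ordered pairs of distinct vertices. An event holds \emph{with overwhelming probability} (wop) if it fails with probability $O(n^{-k})$ for every fixed $k$. Put $\ell=\log n$. The notation $X\prec Y$, or $X=O_\prec(Y)$, means that $|X|\le\ell^CY$ for large $n$.

For $\eta\in(0,1]$, set
\[
 N:=n\eta^{3/2},\qquad L:=\min\{d,N\},\qquad \eps:=L^{-c}.
\]
We call $\eta$ a \emph{scale} if $L\ge\ell^{C_1}$. The absolute constants $c,C>0$ may change from line to line, but they do not depend on $C_0$ or $C_1$. In each statement $C_1$ is taken sufficiently large, and $C_0$ is chosen last. Hence powers of $\ell$ can be absorbed into $\eps$. The external results that we use are stated in Appendix~\ref{app:glossary}.

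\section{Preliminaries: Resolvent identities}\label{sec:prelim}

Let $A$ be the adjacency matrix of $G$, and let $d_u$ be the degree of $u$. Define
\[
 h:=\frac1{\sqrt{d(1-p)}},\qquad Q_u:=\frac{d_u}d,\qquad Q:=\operatorname{diag}(Q_u),\qquad H:=h\bigl(A-p(J-I)\bigr).
\]
Note that $h^2p(1-p)=1/(n-1)$ and $\theta=q/(hd)$. The rescaled eigenvalues $x_j:=hd\lambda_j$ have eigenvectors $f_j$ with $hAf_j=x_jQf_j$ and $f_i^\top Qf_j=\delta_{ij}$. Our main object is
\[
 R(z):=(zQ-hA)^{-1}=\sum_{j}\frac{f_jf_j^\top}{z-x_j}.
\]
It satisfies $R'=-RQR$ and $RQ\one=\one/(z-hd)$. For subgraphs and modifications of $G$, we keep the same $n$, $d$, and $h$ in all definitions. Let $m(\zeta)=(\zeta-\sqrt{\zeta^2-4})/2$ be the Stieltjes transform of the semicircle law, so that $\zeta m=1+m^2$.

The proof of the first lemma follows standard lines and is given in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:local}
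The following hold wop, for all vertices $u,v$ and all $j$.
\begin{enumerate}
\item $Q_u-1\prec h$ and $\|H\|\le2+d^{-1/5}$.
\item If $|\Re z|\le10$ and $\ell^C/n\le|\Im z|\le10$, then $R_{uv}(z)-\delta_{uv}m(z)\prec h^{1/2}+(n|\Im z|)^{-1/4}$.
\item $\|f_j\|_\infty\prec n^{-1/2}$, \ $|x_2-2|\le d^{-1/10}$, \ and $x_n\ge-2-d^{-1/10}$.
\end{enumerate}
\end{lemma}

We refer to the first bound in (iii) as \emph{delocalisation}. Every wop statement in this paper also holds, with the same proof, after a bounded number of vertices are deleted. Lemma~\ref{lem:local} also holds after one pair is \emph{flipped} from edge to nonedge or conversely, because a flip multiplies probabilities by at most $n$. In particular, wop $G-e$ is connected for every edge $e$.

\begin{lemma}\label{lem:shift}
Wop, flipping a pair changes $x_2$ by $O_\prec(h/n)$, and deleting a vertex changes it by $O_\prec(1/n)$.
\end{lemma}

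\begin{proof}
For either of the two graphs, $x_2$ is the maximum over $f\ne0$ of
\[
 \frac{hf^\top Af-hd\,(\one^\top Qf)^2/(\one^\top Q\one)}{f^\top Qf}.
\]
Insert the second eigenvector of the other graph, restricted or extended by zero if needed, and use delocalisation. A flip changes $hf^\top Af$, $f^\top Qf$, and $\one^\top Qf$ by $O_\prec(h/n)$, $O_\prec(1/(dn))$, and $O_\prec(1/(d\sqrt n))$, respectively. For a vertex $u$, the changes are $O_\prec(1/n)$, $O_\prec(1/n)$, and $O_\prec(n^{-1/2})$. Here the first change is zero when $f$ is extended, and equals $-2x_2Q_uf(u)^2$ when $f$ is restricted.
\end{proof}

\paragraph*{Flipping a pair.}
Fix $u\ne v$. Let $\varsigma=1$ if $uv$ is a nonedge, and $\varsigma=-1$ otherwise. A hat denotes restriction to $\{u,v\}$, and a tilde refers to the flipped graph. The flip adds $\varsigma V$ to the $\{u,v\}$ block of $zQ-hA$, where
\[
 V=\begin{pmatrix}\rho&-h\\-h&\rho\end{pmatrix},\qquad\rho:=z/d.
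\]
The resolvent identity gives, for every vector $y$,
\begin{equation}\label{eq:woodbury}
 \widehat{\tilde Ry}=(I+\varsigma\hat RV)^{-1}\widehat{Ry},\qquad
 y^\top(\tilde R-R)y=-\varsigma\,\widehat{Ry}^{\top}V(I+\varsigma\hat RV)^{-1}\widehat{Ry}.
\end{equation}
The ratio of the two determinants $\det(zQ-hA)$ is
\begin{equation}\label{eq:Delta}
 \Delta:=\det(I+\varsigma\hat RV)=1+\varsigma\bigl(\rho(R_{uu}+R_{vv})-2hR_{uv}\bigr)+(\rho^2-h^2)\det\hat R.
\end{equation}
Since $\tilde x_1=x_1$, it follows that
\begin{equation}\label{eq:logdet}
 \sum_{j\ge2}\Bigl(\frac1{z-\tilde x_j}-\frac1{z-x_j}\Bigr)=\frac{\Delta'}{\Delta}.
\end{equation}

\paragraph*{Deleting a vertex.}
Fix a vertex $u$ with neighbourhood $\cN$. The superscript $\circ$ refers to $G^\circ=G-u$, and $R^\circ$ is extended by zeros at $u$. The vector $\xi=(A_{uw}-p)_{w\ne u}$ is independent of $G^\circ$. Put
\[
 T:=hR^\circ\one_{\cN}=hR^\circ\xi+hpR^\circ\one .
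\]
Multiplying the rows other than $u$ of $(zQ-hA)R=I$ by $R^\circ$ yields
\begin{equation}\label{eq:cavity}
 R_{vi}-R^\circ_{vi}=T_vR_{ui}-U_{vi},\qquad U_{vi}:=\frac zd\sum_{w\in\cN}R^\circ_{vw}R_{wi},
\end{equation}
for all $v\ne u$ and all $i$.

We will apply the large-deviation bounds~\eqref{eq:LD} to $\xi$, with coefficients built from $R^\circ(z)$. By a union bound over a fine grid and Lipschitz continuity, they hold wop simultaneously for all $|z|\le20$ at distance at least $1/n$ from the spectrum of $G^\circ$. Thus $z$ may be random.

\begin{lemma}\label{lem:cavity}
Wop the following holds for all $u$ and $|z|\le20$. Suppose that $z$ is at distance at least $\eta\in[1/n,10]$ from the spectrum of $G^\circ$. Suppose also that the entries of $R^\circ$ are $O_\prec(1)$, and that its rows have squared norm $O_\prec(\beta)$, where $\beta\ge1$. Then, with $\Lambda:=h+\sqrt{\beta/n}$,
\begin{gather}
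 \|R^\circ\one\|\prec h\sqrt n/\eta,\qquad \|R^\circ\one\|_\infty\prec h\sqrt{n\beta},\qquad hp\,\one^\top R^\circ\one=-1+O_\prec(h/\eta),\label{eq:Rone}\\
 T_v\prec\Lambda,\qquad \frac1d\sum_{w\in\cN}|R^\circ_{vw}|\prec\Lambda\qquad(v\ne u).\label{eq:T}
\end{gather}
\end{lemma}

\begin{proof}
Write $\one=Q^\circ\one+e$. Then $\|e\|_\infty\prec h$ by Chernoff's inequality, and $R^\circ Q^\circ\one=\one/(z-hd)$. This gives~\eqref{eq:Rone}. For~\eqref{eq:T}, split $\one_\cN=\xi+p\one$. The parts involving $\xi$ are bounded by~\eqref{eq:LD}. The remaining parts are $O_\prec(\sqrt{\beta/n})$, by~\eqref{eq:Rone} and Cauchy--Schwarz.
\end{proof}

\section{Uniform estimates near the spectral edge}\label{sec:uniform}

Fix a scale $\eta$. Let $\Gamma_*$ be the positively oriented boundary of the triangle with vertices $2+\eta$ and $-3\pm\ii(5+\eta)$. Define
\[
 \Gamma:=\{\zeta\in\Gamma_*:|\zeta-2|\le\ell^2\eta\},\qquad \cD:=\{\zeta:\operatorname{dist}(\zeta,\Gamma)\le\eta/4\}.
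\]
To a point $\zeta$ we always associate the random point
\[
 z=\zeta+x_2-2 .
\]
For $\zeta\in\cD\cup\Gamma_*$, the point $z$ is at distance at least $\eta/3$ from the spectrum. Set
\[
 \alpha(\zeta_1,\zeta_2):=\frac1n\sum_{j\ge2}\frac1{(z_1-x_j)(z_2-x_j)},\qquad
 \beta:=1+\frac{n^{-1/3}}\eta+\sup_{\zeta\in\cD}\alpha(\zeta,\bar\zeta).
\]
The middle term of $\beta$ guarantees that
\begin{equation}\label{eq:beta}
 \frac1{\sqrt n\,\eta}\le N^{-1/3}\sqrt\beta .
\end{equation}

\begin{lemma}\label{lem:uniform}
Wop, for all vertices $u,v$ and all $\zeta,\zeta_1,\zeta_2\in\cD$:
\begin{enumerate}
\item $R_{uv}(z)=\delta_{uv}m(\zeta)+O(\eps)$;
\item $\alpha^\circ(\zeta_1,\zeta_2)=\alpha(\zeta_1,\zeta_2)+O(\eps\beta)$, where $\alpha^\circ$ is defined from $G-u$ and its own second eigenvalue;
\item $\bigl(R(z_1)QR(z_2)\bigr)_{uu}=m(\zeta_1)m(\zeta_2)\bigl(1+\alpha(\zeta_1,\zeta_2)\bigr)+O(\eps\beta)$;
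\item $(R(z)\one)_u=O(\eps h\sqrt{n\beta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\Im z\ge0$. Since $|z+\ii\eta-x_j|\le4|z-x_j|$, Lemma~\ref{lem:local}(ii) gives
\[
 \sum_j\frac{f_j(u)^2}{|z-x_j|^2}\le\frac{16\,|\Im R_{uu}(z+\ii\eta)|}\eta=O(1/\eta).
\]
So the rows of $R(z)$ have squared norm $O(1/\eta)$. Consequently, moving $z$ to $z+\ii\eta L^{-1/2}$ changes each entry by $O(L^{-1/2})$. Now apply Lemma~\ref{lem:local}(ii)--(iii) and the $\frac12$-H\"older continuity of $m$ in the closed upper half-plane.

By Lemma~\ref{lem:shift}, the same argument applies to $R^\circ$ at the same point $z$. It also shows that $\beta=O(1/\eta)$, so $\Lambda=h+\sqrt{\beta/n}=O(\eps)$.

(ii) By delocalisation, the rows of $R$ have squared norm $O_\prec(\beta)$. Apply Lemma~\ref{lem:cavity} with the crude bound $1/\eta$ in place of $\beta$. Then~\eqref{eq:cavity} shows that, for $v\ne u$, the $v$th rows of $R$ and $R^\circ$ differ by $O(\eps\sqrt\beta)$ in norm. We have
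\[
 n\,\alpha(\zeta_1,\zeta_2)=\sum_{v,i}Q_vQ_iR_{vi}(z_1)R_{vi}(z_2)+O(h^2),
\]
and $\|Q-Q^\circ\|\le1/d$ away from $u$. Finally, replacing $x_2$ by $x_2^\circ$ costs $O_\prec(\beta/(n\eta))$. This proves (ii). It also shows that Lemma~\ref{lem:cavity} applies with our $\beta$. In particular, \eqref{eq:cavity} with $i=u$ gives
\begin{equation}\label{eq:offdiag}
 R_{vu}\prec\Lambda\qquad(v\ne u).
\end{equation}

(iii) By~\eqref{eq:cavity},
\[
 Re_u=R_{uu}\bigl(e_u+hR^\circ\xi+hpR^\circ\one\bigr)-\frac zd\sum_{w\in\cN}R_{wu}R^\circ e_w .
\]
The last sum has norm $O(\eps\sqrt\beta)$ by~\eqref{eq:offdiag}. So does $hpR^\circ\one$, by~\eqref{eq:Rone} and~\eqref{eq:beta}. The matrix $B=R^\circ(z_1)Q^\circ R^\circ(z_2)$ has entries $O_\prec(\beta)$ and Frobenius norm $O_\prec(\sqrt{n\beta}/\eta)$. Hence~\eqref{eq:LD}, \eqref{eq:beta}, and (ii) give
\[
 h^2\xi^\top B\xi=\alpha(\zeta_1,\zeta_2)+O(\eps\beta).
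\]
The case $\zeta_2=\bar\zeta_1$ shows that $\|hR^\circ\xi\|^2=O(\beta)$, which controls the cross terms. This proves (iii).

(iv) Summing the formula for $Re_u$ over all coordinates gives
\[
 (R\one)_u=R_{uu}\bigl(1+hp\,\one^\top R^\circ\one+h\xi^\top R^\circ\one\bigr)-\frac zd\sum_{w\in\cN}R_{wu}(R^\circ\one)_w .
\]
By~\eqref{eq:Rone}, \eqref{eq:LD}, and~\eqref{eq:offdiag}, this is $O_\prec(h/\eta+\Lambda h\sqrt{n\beta})$. Now use~\eqref{eq:beta}.
\end{proof}

\section{The square-root law}\label{sec:edge}

The semicircle counterpart of $\alpha$ is
\[
 \asc(\zeta_1,\zeta_2):=-\frac{m(\zeta_1)-m(\zeta_2)}{\zeta_1-\zeta_2}=\sum_{k\ge1}m(\zeta_1)^km(\zeta_2)^k .
\]
This section proves the following quantitative form of Theorem~\ref{thm:edge}.

\begin{proposition}\label{prop:edge}
For every scale $\eta$, whp $\sup_{\cD\times\cD}|\alpha-\asc|\le\eps\eta^{-1/2}$.
\end{proposition}

Large scales are covered by Lemma~\ref{lem:local}. Let $\eta\ge d^{-1/100}$, and let $|\zeta|\le9$ be at distance at least $\eta/10$ from $[-2,2]$. Comparing $z$ with $z\pm\ii d^{-1/2}$ gives $\frac1n\sum_{j\ge2}(z-x_j)^{-1}=m(\zeta)+O(d^{-1/20})$. By Cauchy's estimate for divided differences, wop
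\begin{equation}\label{eq:large-scale}
 \sup_{\cD\times\cD}|\alpha-\asc|=O(d^{-1/25})\qquad\text{for all }\eta\in[d^{-1/100},1].
\end{equation}

\subsection{Resampling an edge}

For $t>0$, define
\[
 a(t):=\frac1n\sum_{j\ge2}\frac1{(x_2+t-x_j)^2},\qquad b(t):=\frac1n\sum_{j\ge2}\frac1{(x_2+t-x_j)^3},\qquad
 \gamma(t):=\sup_{t\le t'\le1}\sqrt{t'}\,a(t').
\]
Let $t_1:=d^{-1/200}$. We have $\asc(2+t,2+t)=1/(2\sqrt t)+O(1)$ and $\asc(2+t,2+t)\le1/(2\sqrt t)$. So~\eqref{eq:large-scale} gives $\gamma(t_1)\le1$, and $a(t)\ge a(t_1)\ge d^{1/400}/3$ for $t\le t_1$.

Until Section~\ref{sec:integrate}, fix a scale $\eta=t\le t_1$ and evaluate everything at $z=x_2+t$. Primes on resolvent entries denote derivatives in $z$, with the graph held fixed. Put
\[
 g_u:=R_{uu},\qquad s:=(a^3+b)^{1/3}.
\]
We have $b\le a/t$ and $b\ge1/(nt^3)$. Also $\alpha(\zeta,\bar\zeta)=O(a)$ on $\cD$, so $\beta=O(s)$. Lemma~\ref{lem:uniform} and~\eqref{eq:beta} now give
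\begin{equation}\label{eq:g}
 g_u=1+O(\eps),\qquad g_u'=-a+O(\eps s),\qquad \frac1{\sqrt n\,t}=O(\eps\sqrt s),\qquad 1=O(\eps a).
\end{equation}
Moreover $a^2=O(b)$, by Cauchy--Schwarz. On the disc of radius $t/2$ around $z$, delocalisation gives
\begin{equation}\label{eq:entries}
 R_{uv}=O(1),\qquad R'_{uv}\prec a,\qquad R''_{uv}\prec b,\qquad \sum_v|R_{uv}|^2\prec a,\qquad\sum_v|R'_{uv}|^2\prec a/t^2 .
\end{equation}

For a nonedge $uv$, the superscript $+$ denotes a quantity of $G+uv$, evaluated at its own point $z^+=x_2^++t$. By Lemma~\ref{lem:shift}, $z^+-z\prec h/n$. By~\eqref{eq:Delta} and~\eqref{eq:entries}, we have $(\log\Delta)'\prec ha$ and $(\log\Delta)''\prec hb$ on the disc. Differentiate~\eqref{eq:logdet} and use Cauchy's estimate. The same argument applies at every $t'\in[t,1]$, and we obtain
\begin{equation}\label{eq:stable}
 \frac{a^+}a,\ \frac{b^+}b,\ \frac{\gamma^+}\gamma\ =\ 1+O_\prec\Bigl(\frac h{nt}\Bigr).
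\end{equation}

We use the cutoff $\omega:=\min\{1,\max\{0,3-\gamma\}\}$. If $\omega$ or $\omega^+$ is nonzero, then $\gamma\le4$, so we may assume this in all estimates. Thus
\begin{equation}\label{eq:apriori}
 a\le4t^{-1/2},\qquad b\le4t^{-3/2},\qquad \sum_v|R_{uv}|^3\prec1,
\end{equation}
where the last bound holds on the whole disc. To prove it, split the nontrivial eigenvalues into $O(\ell)$ classes according to the dyadic size $t'$ of $z-x_j$. Each class has $O(nt'^{3/2})$ members. Its contribution to a row of $R$ therefore has entries $O_\prec(t'^{1/2})$ and squared norm $O_\prec(t'^{-1/2})$. The product of these two bounds is $O_\prec(1)$.

Finally, with $\varpi:=p/(1-p)$, every function $X$ satisfies the resampling identity
\begin{equation}\label{eq:resample}
 \E\sum_{u\sim v}X(G,u,v)=\varpi\,\E\sum_{u\not\sim v}X(G+uv,u,v).
\end{equation}
All quantities inside expectations are set to zero on graphs for which the wop estimates above fail. On the other graphs they are polynomially bounded. We may therefore assume that both $G$ and $G+uv$ satisfy these estimates, at a cost smaller than any power of $1/n$. Note that $\frac\varpi n\sum_{u\not\sim v}$ is $O(d)$ times an average over pairs.

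\subsection{Functions of the diagonal entries}

We first show that vectors of the form $(F(g_u))_u$ have little overlap with the top eigenvectors. Let
\[
 \ip xy:=\frac{x^\top y}n,\qquad R_*:=\sum_{j\ge2}\frac{f_jf_j^\top}{z-x_j}\succeq0,\qquad \|x\|_*^2:=\ip x{R_*x}.
\]
The entries of $R-R_*$ are $O(h/n)$. Define
\[
 \psi_0:=\frac{(I-Q)\one}h,\qquad\psi_k:=\bigl((2g_u-2)^k\bigr)_u\quad(k\ge1),\qquad K^2:=1+\sum_{k\ge0}\|\psi_k\|_*^2 .
\]
Trivially $K^2\prec1/t$. Since $R_*Q\one=0$, we have $R_*\one=hR_*\psi_0$, and so $\|\one\|_*\le hK$. If $F$ is analytic and bounded by $1$ on the disc $|g-1|\le1/2$, then Taylor expansion and Cauchy--Schwarz give
\begin{equation}\label{eq:hardy}
 \|(F(g_u))_u\|_*\le K.
\end{equation}
If $\|x\|_\infty\prec1$ and $\|x\|_*\prec K$, then the spectral decomposition, Cauchy--Schwarz, and delocalisation give
\begin{equation}\label{eq:Rx}
 \|Rx\|^2\prec nK^2/t,\qquad (R'x)_u\prec\sqrt{nb}\,K,\qquad(R''x)_u\prec\sqrt{nb}\,K/t
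\end{equation}
on the disc around $z$. For $x=\one$, the last two bounds improve by a factor $h$.

\begin{lemma}\label{lem:iso}
$\E[\omega^2K^2]\prec1$.
\end{lemma}

\begin{proof}
Fix $0\le k\le\ell$. Put $\psi=\psi_k$, $\chi=R\psi$, and $\vartheta_u=(2g_u-2)^k$. Row $u$ of $(zQ-hA)\chi=\psi$ reads $\psi_u=\sum_{v\sim u}(\rho\chi_u-h\chi_v)$. By~\eqref{eq:resample},
\begin{equation}\label{eq:iso-start}
 \frac\varpi n\,\E\sum_{u\not\sim v}\bigl(\omega^2\vartheta_u(\rho\chi_u-h\chi_v)\bigr)^+=\E\bigl[\omega^2\ip\vartheta\psi\bigr]\prec1 .
\end{equation}
By~\eqref{eq:woodbury}, $(\rho\chi_u-h\chi_v)^+$ is the first coordinate of $V(I+\hat RV)^{-1}\widehat{R\psi^+}$, where $R$ and $V$ are evaluated at $z^+$. We simplify this in four steps. Call an error \emph{admissible} if its contribution to the left side of~\eqref{eq:iso-start}, before taking expectations, is $O_\prec(1+\eps\omega^2K^2)$.

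\emph{Step 1: the vector.} For $k=0$, the vector $\psi^+-\psi$ has two nonzero entries, both $O(h)$. For $k\ge1$, \eqref{eq:woodbury} and~\eqref{eq:entries} give
\[
 \psi_i^+-\psi_i\prec ha/n+h\bigl(|R_{iu}(z^+)|+|R_{iv}(z^+)|\bigr)^2 .
\]
In both cases, \eqref{eq:apriori} and H\"older's inequality show that the entries of $R(z^+)(\psi^+-\psi)$ are $O_\prec(h+ha^{3/2}n^{-1/2})=O_\prec(h)$. By~\eqref{eq:Rx}, the entries of $(R(z^+)-R(z))\psi$ are $O_\prec(hK\sqrt{b/n})=O(\eps hK)$. Hence
\[
 \widehat{R(z^+)\psi^+}=\hat\chi+O_\prec(h+\eps hK).
\]
The error is multiplied by $O(dh)$, so it is admissible once the weight is $\omega^2$.

\emph{Step 2: the weight.} By~\eqref{eq:stable}, $(\omega^+)^2-\omega^2\prec\omega h/(nt)+h^2/(nt)^2$. By Step~1 and~\eqref{eq:Rx}, replacing $\omega^+$ by $\omega$ costs this quantity times $O_\prec(dhK/\sqrt t)$. Since $K\prec t^{-1/2}$, the cost is $O_\prec(\omega K/N+1)$, which is admissible.

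\emph{Step 3: the coefficients.} The matrix $\vartheta_u^+V(I+\hat RV)^{-1}$ is a function of $z^+$ and $\hat R(z^+)$. Replacing $z^+$ by $z$, and then $R_{uv}$ by $0$, changes it by $O_\prec(h^2(a/n+|R_{uv}|))$. By Cauchy--Schwarz, the total cost is $O_\prec(\omega^2\sqrt{a/n}\,K/\sqrt t)=O_\prec(\omega^2KN^{-1/2})$, which is admissible. Expanding in $h$, the summand has become $\omega^2$ times
\begin{equation}\label{eq:iso-main}
 \vartheta_u(\rho-h^2g_v)\chi_u-h\vartheta_u\chi_v+h^3\bigl(F_1(g_u,g_v)\chi_u+F_2(g_u,g_v)\chi_v\bigr).
\end{equation}
The functions $F_1,F_2$ do not depend on the pair $uv$. They are analytic and $O(\ell)$ on the polydisc $|g_u-1|,|g_v-1|\le1/2$, because $(2g_u-2+O(h^2))^k=(2g_u-2)^k+O(kh^2)$ there.

\emph{Step 4: the sum over pairs.} Summed over all $(u,v)$, the $h^3$ terms of~\eqref{eq:iso-main} contribute $O_\prec(hK^2)$, by~\eqref{eq:hardy}. The adjacent or equal pairs among them contribute $O_\prec(phK/\sqrt t)$. This is $O(\eps K)$, since $ph=O(n^{-1/2})$.

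For the first term of~\eqref{eq:iso-main}, the indicator matrix of the nonedges is $(1-p)(J-I)-H/h$, and $\|H\|\le3$. Its contribution is therefore
\[
 pn\bigl(\rho-h^2\ip g\one\bigr)\ip\vartheta\chi+O_\prec\Bigl(\frac{phK}{\sqrt t}\Bigr)
 =\Bigl(2-\frac1{1-p}\Bigr)\ip\vartheta\chi+O(\eps K^2).
\]
For the second term, write the indicator matrix as $J-I-A$, and use $hA\chi=zQ\chi-\psi$ and $\|Q-I\|\prec h$. Its contribution is
\[
 -\varpi hn\ip\vartheta\one\ip\one\chi+2\varpi\ip\vartheta\chi+O_\prec(1+\eps K^2).
\]
Adding these and multiplying by $1-p$, we obtain
\[
 \E\Bigl[\omega^2\bigl(\ip\vartheta\chi-hnp\ip\vartheta\one\ip\one\chi\bigr)\Bigr]\prec1+\eps\,\E[\omega^2K^2].
\]

Now $\ip\one\chi=h\ip{\psi_0}{R_*\psi}+O_\prec(h)$ and $h^2np\asymp1$. If $k=0$, then $\vartheta=\one$, and the inner expression equals $-(h^2np-h)\|\psi_0\|_*^2+O_\prec(1)$. If $k\ge1$, then $\vartheta=\psi$ and $\ip\vartheta\one=O(\eps)$, so it equals $\|\psi_k\|_*^2+O_\prec(1+\eps K^2)$. In either case,
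\[
 \E\bigl[\omega^2\|\psi_k\|_*^2\bigr]\prec1+\eps\,\E[\omega^2K^2].
\]
The terms with $k>\ell$ contribute at most $1$ to $K^2$, since $g_u-1=O(\eps)$. Summing over $k\le\ell$ and rearranging proves the lemma.
\end{proof}

\subsection{A Wronskian identity}

\begin{lemma}\label{lem:cubic}
$\E\bigl[\omega\,(b-a^3)^2/s^6\bigr]=O(\eps)$.
\end{lemma}

\begin{proof}
For functions of $z$, write $[X,Y]:=X'Y''-X''Y'$. The key property of this bracket is that
\begin{equation}\label{eq:bracket}
 [Y,\Psi(Y)]=\Psi''(Y)\,Y'^3
\end{equation}
for every smooth $\Psi$. No second derivative of $Y$ survives. Let $y_u:=\log g_u$. The diagonal of $(zQ-hA)R=I$ reads $zQ_ug_u-1=h(AR)_{uu}$. Therefore
\begin{equation}\label{eq:P}
 P:=\frac1n\sum_u[y_u,zQ_ug_u]=\frac hn\sum_u[y_u,(AR)_{uu}]=\frac1{2n}\sum_{u\sim v}[y_u+y_v,hR_{uv}].
\end{equation}
Direct differentiation gives $[y_u,zg_u]=zg_uy_u'^3+3g_u'^2/g_u-g_u''$. Also $\frac1n\sum_uQ_ug_u''=2b+O(1/n)$. By~\eqref{eq:g},
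\begin{equation}\label{eq:P-left}
 P=-2a^3-2b+O(\eps s^3).
\end{equation}
We now evaluate the last expression in~\eqref{eq:P}, tested against the weight $W:=\omega(b-a^3)/s^6$.

\emph{Step 1: resampling.} For a nonedge $uv$, put $Y:=\log(\tilde R_{uu}\tilde R_{vv})$ and $Z:=h\tilde R_{uv}$. On the disc around $z$, the entries of $R$ vary by $O_\prec(ta)=O(\eps)$. So $Y$ is analytic there, and $[Y,Z]\prec hab$ by~\eqref{eq:woodbury} and~\eqref{eq:entries}. Moreover, $|W|\le\omega/s^3$ and $W^+-W\prec h/(nts^3)$. Hence replacing $W^+$ by $W$, and $z^+$ by $z$, costs $O_\prec(dh^2ab/(nts^3))=O_\prec(1/N)$ in total. By~\eqref{eq:resample},
\begin{equation}\label{eq:P-right}
 \E[WP]=\E\Bigl[W\,\frac\varpi{2n}\sum_{u\not\sim v}[Y,Z]\Bigr]+O(\eps).
\end{equation}

\emph{Step 2: an exact relation on the new edge.} Write $r=R_{uv}$ and $y=y_u+y_v$. Inverting $2\times2$ matrices in~\eqref{eq:woodbury} gives
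\[
 \tilde R_{uu}=\frac{g_u+\rho\det\hat R}\Delta,\qquad\tilde R_{uv}=\frac{r+h\det\hat R}\Delta,\qquad\tilde R_{uu}\tilde R_{vv}-\tilde R_{uv}^2=\frac{\det\hat R}\Delta .
\]
Thus $Z+Z^2=h^2e^Y+hr/\Delta$. Let $\Psi(Y):=(\sqrt{1+4h^2e^Y}-1)/2$, so that $\Psi+\Psi^2=h^2e^Y$. Then
\[
 Z=\Psi(Y)+hr\Theta,\qquad\Theta:=\frac1{\Delta\,(1+Z+\Psi(Y))}.
\]
From these formulas and~\eqref{eq:Delta},
\[
 Y=y+hrY_1+h^2Y_2,\qquad\Theta=1+hr\Theta_1+h^2\Theta_2,
\]
where $Y_i$ and $\Theta_i$ are uniformly bounded analytic functions of $(z,g_u,g_v,r)$ on the polydisc of radius $2/3$ around $(2,1,1,0)$. By~\eqref{eq:bracket},
\begin{equation}\label{eq:three}
 [Y,Z]=\Psi''(Y)Y'^3+h[y,r]+\mathcal R,
\end{equation}
where
\[
 \mathcal R=h^2[rY_1,r\Theta]+h^2[y,r^2\Theta_1]+h^3[Y_2,r\Theta]+h^3[y,r\Theta_2].
\]

\emph{Step 3: the two main terms.} We have $\Psi''(Y)=h^2(1+O(\eps))$ and $Y'=-2a+O(\eps s)$. So the first term of~\eqref{eq:three} contributes
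\[
 \frac\varpi{2n}\sum_{u\not\sim v}\Psi''(Y)Y'^3=-\frac{4a^3}{1-p}+O(\eps s^3).
\]
The second term contributes
\[
 \frac{\varpi h}n\sum_u\bigl[y_u,(R\one)_u-g_u-(AR)_{uu}\bigr].
\]
Its last part is $-\varpi P$ by~\eqref{eq:P}, and its middle part is $O(hs^3)$ by~\eqref{eq:bracket}. By~\eqref{eq:Rx} for $x=\one$ and by $b\le a/t$, its first part is
\begin{equation}\label{eq:first-order}
 O_\prec\Bigl(ph^2\,\frac at\sqrt{nb}\,K\Bigr)=O_\prec\Bigl(\frac{a\sqrt b\,K}{\sqrt n\,t}\Bigr)=O(\eps s^3K),
\end{equation}
where the last step uses~\eqref{eq:g}.

\emph{Step 4: the remainder.} Each bracket in $\mathcal R$ has the form $[F,r\tilde F]$, with $F$ and $\tilde F$ bounded and analytic on the polydisc. The chain rule and~\eqref{eq:entries} give
\[
 [F,r\tilde F]=\tilde F[F,r]+2r'F'\tilde F'+r[F,\tilde F]
 =\sum_{x\in\{z,g_u,g_v\}}(\tilde F\,\partial_xF)\big|_{r=0}\,[x,r]+O_\prec\bigl(|r|ab+|r'|a^2\bigr).
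\]
By~\eqref{eq:entries}, \eqref{eq:apriori}, and~\eqref{eq:g}, the error terms contribute
\[
 O_\prec\Bigl(dh^2\sqrt{a/n}\,\bigl(ab+a^2/t\bigr)\Bigr)=O(\eps s^3).
\]
For the two brackets with prefactor $h^2$, the coefficient $\tilde F\partial_xF$ vanishes at $r=0$. There remain terms of the form $h^3F_x(z,g_u,g_v)[x,R_{uv}]$, with $F_x$ bounded and analytic. By symmetry, we may assume that $x\in\{z,g_u\}$. Fix $u$, and sum over all $v$ using~\eqref{eq:hardy} and~\eqref{eq:Rx}. The total is at most $h$ times the bound~\eqref{eq:first-order}. The adjacent or equal pairs, which must be removed from this sum, contribute $O_\prec(phab)=O_\prec(b/\sqrt{nt})$.

Substitute Steps 3 and 4 into~\eqref{eq:P-right}, and use $1+\varpi=1/(1-p)$. By Lemma~\ref{lem:iso},
\[
 \E\bigl[W(P+4a^3)\bigr]=O(\eps)\bigl(1+\E[\omega K]\bigr)=O(\eps).
\]
By~\eqref{eq:P-left}, $P+4a^3=-2(b-a^3)+O(\eps s^3)$, and the lemma follows.
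\end{proof}

\subsection{Proving Proposition~\ref{prop:edge} and Theorem~\ref{thm:edge}}\label{sec:integrate}

\begin{proof}[Proof of Proposition~\ref{prop:edge}]
By~\eqref{eq:large-scale}, we may assume that $\eta<d^{-1/100}$. Here $L$ and $\eps$ refer to the scale $\eta$. Put $t_0:=n^{-2/3}L^{1/10}$. Every $t\in[t_0,t_1]$ has $nt^{3/2}\ge L^{3/20}$, so Lemma~\ref{lem:cubic} holds there with a common error $L^{-c}$.

Let $\delta=L^{-c/4}$, and cover $[t_0,t_1]$ by a geometric grid of ratio at most $1+\delta$ with $O_\prec(1/\delta)$ points. By Markov's inequality and a union bound, whp every grid point with $\gamma(t)\le2$ satisfies $b=(1+O(\delta))a^3$. At such a point, $b\le a/t$ forces $\sqrt t\,a(t)\le1+O(\delta)$. Between consecutive grid points, $a$ and $b$ change by factors $1+O(\delta)$. Starting from $\gamma(t_1)\le1$ and moving downwards, we conclude that $\gamma\le2$ and $b=(1+O(\delta))a^3$ on all of $[t_0,t_1]$. Hence
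\[
 \frac{\mathrm d}{\mathrm dt}\,a^{-2}=\frac{4b}{a^3}=4+O(\delta).
\]
The term $j=2$ of $b(t_0)$ supplies the initial condition:
\[
 a(t_0)^{-2}=O\bigl(b(t_0)^{-2/3}\bigr)=O(n^{2/3}t_0^2)=O(\eps\eta).
\]
So $a(t)=(1+O(\eps))/(2\sqrt t)$ for $\eta/2\le t\le t_1$. For $t\ge t_1$, both $a(t)$ and $\asc(2+t,2+t)$ are $O(t_1^{-1/2})=O(\eps\eta^{-1/2})$.

The function $\sqrt\eta\,(\alpha-\asc)(\zeta,\zeta)$ is analytic on the sector $|\arg(\zeta-2-\eta/2)|\le7\pi/8$. It is bounded there, because $\alpha(\zeta,\zeta)=O(a(\eta/2))$. We have just shown that it is $O(\eps)$ on the axis of the sector. By the three-lines theorem in the variable $\log(\zeta-2-\eta/2)$, it is $O(\eps^{1/7})$ on the subsector of half-angle $3\pi/4$, which contains $\cD$. Finally,
\[
 (\alpha-\asc)(\zeta_1,\zeta_2)=\frac1{\zeta_2-\zeta_1}\int_{\zeta_1}^{\zeta_2}(\alpha-\asc)(\zeta,\zeta)\dd\zeta,
\]
and the path can be taken inside the subsector with length $O(|\zeta_1-\zeta_2|)$.
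\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Let $\mu_n$ put mass $1/N$ at each point $(x_2-x_j)/\eta$ with $j\ge2$. Proposition~\ref{prop:edge} and Cauchy's estimate show that, for $y$ near $1$ and in probability,
\[
 \int\frac{\mathrm d\mu_n(x)}{(x+y)^2}\to\frac1{2\sqrt y},\qquad
 \int\frac{\mathrm d\mu_n(x)}{(x+y)^3}\to\frac1{8y^{3/2}}=\int_0^\infty\frac{\sqrt x\dd x}{\pi(x+y)^3}.
\]
The first limit controls the tail of the second integral. By uniqueness of Stieltjes transforms, every subsequential vague limit of $\mu_n$ is $\pi^{-1}\sqrt x\dd x$. Hence $\mu_n([0,1])\to2/(3\pi)$.
\end{proof}

\section{The crossover and threshold theorems}\label{sec:main}

Put $\theta_1:=(nd^{-1/100})^{2/3}$. Sections~\ref{sec:formula} and~\ref{sec:tails} treat $\theta\le\theta_1$, and Section~\ref{sec:large} treats $\theta>\theta_1$.

\subsection{An edge-perturbation formula}\label{sec:formula}

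Let $\eta:=\min\{1,1/\theta\}$. This is a scale, with $L\ge d^{1/100}$. For a graph $X$ and a bounded integer $j$, let $\cE_j(X)$ be the event
\[
 \sup_{\cD\times\cD}|\alpha_X-\asc|\le jL^{-c_0}\eta^{-1/2},
\]
where $c_0>0$ is a small absolute constant. By Proposition~\ref{prop:edge}, $\cE_1(G)$ holds whp. By Lemma~\ref{lem:uniform}(ii), wop
\begin{equation}\label{eq:events}
 \cE_j(G)\Rightarrow\cE_{j+1}(G-u)\qquad\text{and}\qquad\cE_j(G-u)\Rightarrow\cE_{j+1}(G).
\end{equation}
On $\cE_j(G)$ we have $\beta\asymp\eta^{-1/2}$, and Lemma~\ref{lem:uniform}(iii) becomes
\begin{equation}\label{eq:QUE}
 \bigl(R(z_1)QR(z_2)\bigr)_{uu}=\asc(\zeta_1,\zeta_2)+O(\eps\beta),\qquad R'_{uu}=m'+O(\eps\beta).
\end{equation}
Set $\Lambda_1:=\eta^{-1/2}(h+N^{-1/2})$, and note that $\beta\Lambda=O(\Lambda_1)$.

\begin{lemma}\label{lem:derivative}
Wop, on $\cE_j(G)$, the following hold for all distinct $u,v,i$ and all $\zeta\in\Gamma$:
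\begin{enumerate}
\item $R'_{uv}\prec\Lambda_1$;
\item $R'_{uv}=h\xi_v(m^2)'+h\sum_{w\ne u,v}\xi_w(mR^\circ_{wv})'+O(\eps\Lambda_1)$;
\item $R'_{vi}=(R^\circ_{vi})'+O(\eps\Lambda_1)$.
\end{enumerate}
Here $R^\circ$ may be evaluated either at $z$ or at $z^\circ=\zeta+x_2^\circ-2$.
\end{lemma}

\begin{proof}
First evaluate at $z$. Write $T_v=h(R^\circ\xi)_v+hp(R^\circ\one)_v$. By~\eqref{eq:LD}, the first summand has derivative $O_\prec(h\beta+\sqrt{\beta/n}/\eta)=O_\prec(\Lambda_1)$, and second derivative $O_\prec(\Lambda_1/\eta)$. By Lemma~\ref{lem:uniform}(iv) for $G^\circ$, the second summand is $O(\eps\sqrt{\beta/n})$. By Cauchy's estimate, its derivative is $O(\eps\Lambda_1)$. Differentiating~\eqref{eq:cavity} gives
\begin{equation}\label{eq:diff}
 R'_{vu}=T_v'R_{uu}+T_vR'_{uu}-U'_{vu}.
\end{equation}
All entries of $R'$ and $(R^\circ)'$ are $O_\prec(\beta)$. So~\eqref{eq:T} and~\eqref{eq:offdiag} give $U'_{vu}\prec\beta\Lambda$, and (i) follows.

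Now use (i) and~\eqref{eq:offdiag} for both $G$ and $G^\circ$. For any $i\ne v$, including $i=u$, the terms of $U'_{vi}$ with $w\notin\{v,i\}$ sum to $O_\prec(\Lambda\Lambda_1)$. The other terms, of which there are at most two, are $O_\prec((\beta\Lambda+\Lambda_1)/d)$. Thus $U'_{vi}=O(\eps\Lambda_1)$. For $i\ne u$ we also have $(T_vR_{ui})'\prec\Lambda\Lambda_1$, which proves (iii).

Next, \eqref{eq:diff} and~\eqref{eq:QUE} give $R'_{uv}=\bigl(m\,h(R^\circ\xi)_v\bigr)'+O(\eps\Lambda_1)$. The summand with $w=v$ is $h\xi_v(m^2)'+O(\eps h\beta)$. This proves (ii). Finally, $z^\circ-z\prec1/n$, so passing to $z^\circ$ costs $O_\prec((\Lambda_1+\beta)/(n\eta))=O(\eps\Lambda_1)$.
\end{proof}

Define
\[
 \varphi(\zeta):=\begin{cases}e^{\theta(\zeta-2)}&\text{if }\theta\ge1,\\(e^{\theta\zeta}-1-\theta\zeta)/\theta^2&\text{if }\theta<1,\end{cases}
 \qquad c_k:=\frac1{2\pi\ii}\oint_{\Gamma_*}\varphi'm^k\dd\zeta,
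\]
and
\[
 \mu:=\frac{hc_2}2,\qquad\sigma^2:=\frac1{n-1}\sum_{k\ge3}c_k^2,\qquad\nu:=\mu+\sigma .
\]
By~\eqref{eq:bessel}, for $k\ge2$ we have $c_k=e^{-2\theta}kI_k(2\theta)$ if $\theta\ge1$, and $c_k=\theta^{-2}kI_k(2\theta)$ if $\theta<1$. In the first case, $\mu\asymp h\sqrt\eta$ and $\sigma^2\asymp\eta^{-1/2}/n$. In the second, $\mu\asymp h$ and $\sigma=O(n^{-1/2})$. In both cases,
\begin{equation}\label{eq:sizes}
 \mu/\sigma=\tau,\qquad\nu\asymp\eta\Lambda_1,\qquad\eta^{-1/2}/n=O(\nu^2).
\end{equation}
We also have $\int_\Gamma|\varphi|\,|\mathrm d\zeta|=O(\eta)$ and $\int_\Gamma|\varphi'|\,|\mathrm d\zeta|=O(1)$. On $\Gamma_*\setminus\Gamma$, the function $\varphi$ is $O(e^{-\ell^2/3})$. Since our integrands are polynomially bounded, we may exchange $\Gamma$ with $\Gamma_*$ and integrate by parts at negligible cost.

Define the real numbers
\begin{align*}
 W_{uv}(G)&:=-\frac1{2\pi\ii}\int_\Gamma\varphi\,\bigl(R'_{uv}(z)-h(A_{uv}-p)(m^2)'\bigr)\dd\zeta,\\
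 Y_{uv}&:=h\sum_{w\ne u,v}\xi_wk_w,\qquad\text{where}\quad k_w:=-\frac1{2\pi\ii}\int_\Gamma\varphi\,\bigl(mR^\circ_{wv}(z^\circ)\bigr)'\dd\zeta .
\end{align*}
The coefficients $k_w$ are determined by $G-u$. By Lemma~\ref{lem:derivative}, wop on $\cE_j(G)$,
\begin{equation}\label{eq:WY}
 W_{uv}(G)=Y_{uv}+O(\eps\nu),\qquad W_{vi}(G)=W_{vi}(G-u)+O(\eps\nu).
\end{equation}

\begin{proposition}\label{prop:formula}
Let $G^+$ and $G^-$ be the graph $G$ with and without the edge $uv$. Wop, on $\cE_j(G)$ and for all pairs $uv$, the difference $F_q(G^+)-F_q(G^-)$ is a positive multiple of
\[
 W_{uv}(G)-\mu+O(\eps\nu).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:local} and~\ref{lem:shift}, as $\zeta$ runs through $\Gamma_*$, the point $z$ encircles the nontrivial eigenvalues of both graphs. By~\eqref{eq:logdet},
\[
 F_q(G^+)-F_q(G^-)=\frac\varsigma{2\pi\ii}\oint_{\Gamma_*}\Bigl(1-\frac z{hd}\Bigr)^{-q}\frac{\Delta'}\Delta\dd\zeta .
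\]
On $\Gamma$ we have $\Delta=1+O(h)$. Differentiating~\eqref{eq:Delta}, and using~\eqref{eq:QUE} and Lemma~\ref{lem:derivative}(i), gives
\[
 \varsigma\frac{\Delta'}\Delta=\frac2d(\zeta m)'-2hR'_{uv}-\varsigma h^2(m^2)'+O(\eps h\Lambda_1).
\]
Now $(\zeta m)'=(m^2)'$ and $1/d=h^2(1-p)$. Also $2(1-p)-\varsigma=1+2(A_{uv}-p)$. Therefore
\begin{equation}\label{eq:drift}
 \varsigma\frac{\Delta'}\Delta=h^2(m^2)'-2h\bigl(R'_{uv}-h(A_{uv}-p)(m^2)'\bigr)+O(\eps h\Lambda_1).
\end{equation}
In particular, this quantity is $O_\prec(h\Lambda_1)$.

It remains to compare the test function with $\varphi$. If $\theta\ge1$, divide it by its value at $z=x_2$. The result is $\exp\bigl(\theta(\zeta-2)(1+O(h))\bigr)$. This equals $(1+O(\eps))\varphi$ on $\Gamma$, and is $O(e^{-\ell^2/3})$ on the rest of $\Gamma_*$.

If $\theta<1$, subtract the first-order Taylor polynomial at $z=0$. This does not change the integral, since $\sum_{j\ge2}x_j=-hd$ for both graphs. Then divide by $q(q+1)/(hd)^2$. The result has second derivative $(1-z/(hd))^{-q-2}=e^{\theta z}+O(h)$, so it equals $\varphi(\zeta)+O(\eps)$.

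In both cases, integrating~\eqref{eq:drift} gives $-h^2c_2+2hW_{uv}(G)+O(\eps h\nu)$.
\end{proof}

\subsection{Counting Braess pairs}\label{sec:tails}

\begin{lemma}\label{lem:tail}
Let $\mu'=\mu+O(\eps\nu)$ be deterministic. Wop, on $\cE_j(G-u)$,
\[
 \Pp\bigl(Y_{uv}>\mu'\mid G-u,\ A_{uv}\bigr)=
 \begin{cases}(1+o(1))\,\Phi(-\tau)&\text{if }\tau\le3\sqrt\ell,\\ O(n^{-3})&\text{if }\tau>3\sqrt\ell,\end{cases}
\]
with deterministic error terms.
\end{lemma}

\begin{proof}
Under the conditioning, $Y_{uv}$ is a sum of independent centred variables. By Lemma~\ref{lem:derivative}(i) and~\eqref{eq:offdiag} for $G-u$, each of them is $O_\prec(h\eta\Lambda_1)=O(\eps\nu)$. The variance is $\sum_wk_w^2/(n-1)$. By~\eqref{eq:QUE} and Lemma~\ref{lem:uniform}(i) for $G-u$,
\[
 \sum_{w\ne u,v}R^\circ_{wv}(z_1^\circ)R^\circ_{wv}(z_2^\circ)=\sum_{k\ge2}m(\zeta_1)^km(\zeta_2)^k+O(\eps\eta^{-1/2}).
\]
The term $k=1$ is absent because $w=v$ is excluded. Integrate by parts in the definition of $k_w$, and then integrate this display against $\varphi'm$ in both variables. We obtain $\sum_wk_w^2=\sum_{k\ge3}c_k^2+O(\eps\eta^{-1/2})$. By~\eqref{eq:sizes}, the variance is $\sigma^2+O(\eps\nu^2)$.

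If $\tau\le3\sqrt\ell$, then $\nu\prec\sigma$, and the claim follows from Cram\'er's theorem~\eqref{eq:cramer}. Otherwise $\nu\le2\mu$, and the variance is at most $\mu^2/(8\ell)$. Bernstein's inequality then gives the bound $n^{-4+o(1)}$.
\end{proof}

Fix $e\in\{0,1\}$, and let $p_e=\Pp(A_{uv}=e)$. Let $X_{uv}$ be the indicator of the event that $\cE_3(G)$ holds, $A_{uv}=e$, and $uv$ is $q$-Braess.

\begin{lemma}\label{lem:moments}
If $\tau>3\sqrt\ell$, then $\E X_{uv}=O(n^{-3})$. If $\tau\le3\sqrt\ell$, then for distinct pairs $uv$ and $u'v'$,
\[
 \E X_{uv}=(1+o(1))\,p_e\Phi(-\tau),\qquad\E[X_{uv}X_{u'v'}]\le(1+o(1))\bigl(p_e\Phi(-\tau)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:events}, \eqref{eq:WY}, and Proposition~\ref{prop:formula}, there are deterministic $\mu_\pm=\mu+O(\eps\nu)$ such that wop
\[
 \cE_2(G-u)\cap\{A_{uv}=e,\ Y_{uv}>\mu_+\}\subseteq\{X_{uv}=1\}\subseteq\cE_4(G-u)\cap\{A_{uv}=e,\ Y_{uv}>\mu_-\}.
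\]
The event $\cE_2(G-u)$ holds whp, so Lemma~\ref{lem:tail} gives both first-moment estimates. When $\tau\le3\sqrt\ell$, we have $p_e\Phi(-\tau)\ge n^{-6}$, so the exceptional events are negligible.

For the second moment, label the pairs so that $u\notin\{u',v'\}$. By~\eqref{eq:WY}, wop $X_{u'v'}=1$ implies the event
\[
 \mathcal A:=\cE_4(G-u)\cap\{A_{u'v'}=e,\ W_{u'v'}(G-u)>\mu-O(\eps\nu)\},
\]
which is determined by $G-u$. Conditioning on $G-u$ gives $\E[X_{uv}X_{u'v'}]\le(1+o(1))p_e\Phi(-\tau)\Pp(\mathcal A)$, up to a negligible error. By~\eqref{eq:events} and~\eqref{eq:WY} again, wop $\mathcal A$ implies $\cE_6(G-u')$ and $Y_{u'v'}>\mu-O(\eps\nu)$. Hence $\Pp(\mathcal A)\le(1+o(1))p_e\Phi(-\tau)$.
\end{proof}

\subsection{Large exponents and the spectral gap}\label{sec:large}

For a unit vector $x$, let $\mathcal W(x)$ be the quadratic Wasserstein distance between the standard normal law and the empirical law of the entries of $\sqrt n\,x$.

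\begin{lemma}\label{lem:gaussian}
Fix $\delta>0$. Whp, every unit vector $x$ with $\|x\|_\infty\le d^{1/40}n^{-1/2}$ and $\mathcal W(x)\ge\delta$ satisfies $x^\top Hx\le2-\delta^2/2$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a $\delta'$-net inside the set of such vectors, with $|\mathcal T|\le(3/\delta')^n$. For a large constant $\kappa$, put
\[
 \mathcal F(H):=\frac1{\kappa n}\log\sum_{x\in\mathcal T}e^{\kappa n\,x^\top Hx}.
\]
Then $0\le\mathcal F(H)-\max_{\mathcal T}x^\top Hx\le\kappa^{-1}\log(3/\delta')$. The first and third derivatives of $\mathcal F$ in an entry $H_{uv}$ are $O(d^{1/20}/n)$ and $O(\kappa^2d^{3/20}/n)$. The Efron--Stein inequality gives $\operatorname{Var}\mathcal F=o(1)$.

Replace the entries of $H$, one at a time, by Gaussian variables of the same variance. Since $\sum_{u<v}\E|H_{uv}|^3=O(nh)$, Taylor's theorem shows that $\E\mathcal F$ changes by $O(\kappa^2d^{3/20}h)=o(1)$. By convexity, adding an independent Gaussian diagonal of variance $2/(n-1)$ can only increase $\E\mathcal F$. For the resulting matrix $H_0$, and unit vectors $x,y$,
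\[
 \operatorname{Var}(x^\top H_0x-y^\top H_0y)=\frac{4(1-(x^\top y)^2)}{n-1}\le\frac{4\|x-y\|^2}{n-1}.
\]
Let $g$ be a standard Gaussian vector. The Sudakov--Fernique inequality gives
\[
 \E\max_{\mathcal T}x^\top H_0x\le\frac2{\sqrt{n-1}}\,\E\max_{\mathcal T}g^\top x .
\]
The empirical law of the entries of $g$ converges to the normal law in Wasserstein distance. So whp $\|n^{-1/2}g-x\|\ge\delta-o(1)$ for all $x\in\mathcal T$, and the right side is at most $2-\delta^2+o(1)$. Since $\|H\|\le3$, it remains to take $\delta'$ small and then $\kappa$ large.
\end{proof}

\begin{proposition}\label{prop:large}
If $\theta>\theta_1$, including the case $q=\infty$, then whp the proportions of $q$-Braess edges and of $q$-Braess nonedges are both $1/2+o(1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the top eigenspace.} Let $\eta_1=\ell^2/\theta_1$ and $\mathcal J=\{j\ge2:x_2-x_j\le\eta_1\}$. By Proposition~\ref{prop:edge}, whp $|\mathcal J|\le4n\eta_1^2a(\eta_1)\le d^{1/50}$. The vectors $y_j=Q^{1/2}f_j$ are orthonormal eigenvectors of the normalised adjacency matrix $S=(A_{uv}/\sqrt{d_ud_v})$.

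Let $x=Q^{1/2}f$ be a unit vector in the span of $\{y_j:j\in\mathcal J\}$. By delocalisation, $\|x\|_\infty\le d^{1/40}n^{-1/2}$. We have $hf^\top Af\ge x_2-\eta_1$. Since $\one^\top Qf=0$, we also have $hp(\one^\top f)^2\prec h$. Hence $x^\top Hx\ge2-o(1)$. By Lemma~\ref{lem:gaussian}, whp $\mathcal W(x)=o(1)$ uniformly over all such $x$.

\emph{Step 2: a one-sided criterion.} Let $B=S-y_1y_1^\top$, whose eigenvalues are $0,\lambda_2,\dots,\lambda_n$. Define
\[
 \cK:=\sum_{j\in\mathcal J}\Bigl(\frac{1-\lambda_2}{1-\lambda_j}\Bigr)^{q+1}y_jy_j^\top\quad\text{if }q<\infty,\qquad\cK:=y_2y_2^\top\quad\text{if }q=\infty .
\]
Flip a pair $uv$. For $q<\infty$, Klein's inequality for the convex function $(1-\lambda)^{-q}$ gives
\[
 \frac{F_q(\tilde G)-F_q(G)}{q(1-\lambda_2)^{-q-1}}\ge\tr\bigl(\cK(\tilde B-B)\bigr)-O(ne^{-\ell^2/2}),
\]
because the omitted weights are at most $(1+\eta_1/(hd))^{-q}\le e^{-\ell^2/2}$. For $q=\infty$, the variational principle gives $\tilde\lambda_2-\lambda_2\ge\tr(\cK(\tilde B-B))$. With $\Upsilon=(Q\tilde Q^{-1})^{1/2}$, we have
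\[
 \tilde S=\Upsilon S\Upsilon+\varsigma\,\frac{e_ue_v^\top+e_ve_u^\top}{\sqrt{\tilde d_u\tilde d_v}} .
\]
The matrix $\Upsilon-I$ has two nonzero entries, both $O(1/d)$. For $j\ge2$, we have $\lambda_j=O(h)$, so delocalisation gives $y_j^\top(\Upsilon S\Upsilon-S)y_j\prec d^{-3/2}/n$. Since $y_j^\top y_1=0$, we also have $y_j^\top\tilde y_1\prec1/(dn)$. Consequently,
\[
 \tr\bigl(\cK(\tilde B-B)\bigr)=\frac{2\varsigma\cK_{uv}}{\sqrt{\tilde d_u\tilde d_v}}+O_\prec\Bigl(\frac{|\mathcal J|}{d^{3/2}n}\Bigr).
\]
Thus every nonedge with $n\cK_{uv}\ge d^{-1/4}$ is Braess, and no edge with $n\cK_{uv}\le-d^{-1/4}$ is Braess.

\emph{Step 3: the signs are balanced.} By Step~1, all but $o(n)$ vertices $v$ satisfy $\|\cK e_v\|\ge|y_2(v)|\ge d^{-1/10}n^{-1/2}$. For each of them, apply Step~1 to $\cK e_v/\|\cK e_v\|$. We find that each of the two inequalities $\pm n\cK_{uv}\ge d^{-1/5}$ holds for a proportion $1/2-o(1)$ of all pairs.

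We transfer this to edges and nonedges. Write $\cK=MM^\top$, where $M$ has at most $d^{1/50}$ columns and entries in $[-1,1]$. Let $M_0$ be obtained by rounding these entries to multiples of $n^{-3}$. The sets $\mathcal P_\pm=\{uv:\pm n(M_0M_0^\top)_{uv}\ge d^{-1/5}/2\}$ each contain a proportion $1/2-o(1)$ of all pairs, and $\pm n\cK_{uv}\ge d^{-1/4}$ on them.

There are only $\exp(O(n\ell d^{1/50}))=e^{o(nd)}$ possibilities for $M_0$. By Chernoff's inequality and a union bound, whp every possible set $\mathcal P_\pm$ contains $p|\mathcal P_\pm|+o(nd)$ edges. Let $r_0$ and $r_1$ be the proportions of Braess nonedges and Braess edges. Step~2 now gives, whp,
\[
 r_0\ge\tfrac12-o(1),\qquad r_1\le\tfrac12+o(1).
\]

\emph{Step 4: the matching bounds.} The event $F_q(G^+)>F_q(G^-)$ is independent of $A_{uv}$, and wop $G$ has $(1+o(1))p\binom n2$ edges. Hence $\E r_0=\E r_1+o(1)$. By Step~3, both expectations are $1/2+o(1)$. Both variables are bounded, and each has a one-sided bound that matches its mean. They therefore converge to $1/2$ in probability.
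\end{proof}

\subsection{Proofs of the two main theorems}

\begin{proof}[Proof of Theorems~\ref{thm:crossover} and~\ref{thm:threshold}]
After passing to subsequences, we may assume that one of the following three cases holds for all $n$.

If $\theta>\theta_1$, then $\tau^2=O(\theta_1^{-3/2}/p)=O(d^{-99/100})$. So $\Phi(-\tau)\to1/2$, and both theorems follow from Proposition~\ref{prop:large}.

In the other two cases $\theta\le\theta_1$. Put $X=\sum_{u<v}X_{uv}$. Since $\cE_3(G)$ holds whp, $X$ is whp the number of Braess edges if $e=1$, and of Braess nonedges if $e=0$.

If $\tau>3\sqrt\ell$, then $\mathfrak m\,\Phi(-\tau)\to0$, and $\E X\to0$ by Lemma~\ref{lem:moments}.

If $\tau\le3\sqrt\ell$, the same lemma gives
\[
 \E X=(1+o(1))\,\mathfrak m\,\Phi(-\tau),\qquad\operatorname{Var}X\le\E X+o\bigl((\E X)^2\bigr).
\]
Theorem~\ref{thm:threshold} follows from the inequalities of Markov and Chebyshev. Since $\operatorname{Var}X=o(\mathfrak m^2)$, so does Theorem~\ref{thm:crossover}.
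\end{proof}

\section{Conclusion and Outlook}

The opposite behaviours of Kemeny's constant and the spectral gap come from a single competition. A new edge contracts the whole spectrum slightly, which lowers $F_q$. It also moves each eigenvalue by a larger amount of random sign. These movements average out when many eigenvalues contribute to $F_q$. For large $\theta$, the number of contributing eigenvalues is of order $n\theta^{-3/2}$, and $\tau^2$ is comparable to this number divided by $d$. The paradox is therefore common exactly when $F_q$ is dominated by $O(d)$ modes.

The proofs use only that $(1-\lambda)^{-q}$ is convex and close to an exponential. They apply equally to $\sum_{j\ge2}e^{-q(1-\lambda_j)}$, which is the stationary average of the chi-square distance from equilibrium of the continuous-time walk at time $q/2$.

We have not optimised $C_0$, and the range $\log n\le d\le(\log n)^{C_0}$ is not covered. The case $d\asymp\log n$ is of particular interest. There, the low-degree vertices identified in~\cite{BCK} should compete with the Gaussian fluctuations found here, and we expect the existence thresholds to be determined by a joint large-deviation problem. Proving this would require a version of Proposition~\ref{prop:edge} without logarithmic losses.

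\appendix

\section{Glossary}\label{app:glossary}

\paragraph*{Sparse large deviations.}
Let $\xi$ have at most $n$ independent centred Bernoulli$(p)$ entries. Let $y$ be a deterministic complex vector and $B$ a deterministic complex matrix. Under~\eqref{eq:standing}, with probability at least $1-e^{-\ell^3}$,
\begin{equation}\label{eq:LD}
 h\,y^\top\xi\prec\frac{\|y\|}{\sqrt n}+h\|y\|_\infty,\qquad
 h^2\xi^\top B\xi-\frac{\tr B}{n-1}\prec\frac{\|B\|_{\mathrm F}}n+h\max_{v,w}|B_{vw}|;
\end{equation}
see~\cite[Lemma~3.8]{EKYY}. Also, wop $\|H\|\le2+O_\prec(d^{-1/4})$; see~\cite[Lemma~4.3]{EKYY}. The model there has independent diagonal entries, whose removal changes the norm by $O(h)$.

\paragraph*{Cram\'er's theorem.}
Let $Y$ be a sum of independent centred variables, each bounded in absolute value by $\delta$, with $\operatorname{Var}Y=1$. By~\cite{Feller},
\begin{equation}\label{eq:cramer}
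 \Pp(Y>x)=(1+o(1))\,\Phi(-x)\qquad\text{uniformly as }\delta(1+|x|)^3\to0 .
\end{equation}

\paragraph*{Comparison inequalities.}
Let $(X_i)$ and $(Y_i)$ be finite centred Gaussian families such that $\operatorname{Var}(X_i-X_j)\le\operatorname{Var}(Y_i-Y_j)$ for all $i,j$. The Sudakov--Fernique inequality states that $\E\max X_i\le\E\max Y_i$. For this and for the inequalities of Chernoff, Bernstein, and Efron--Stein, see~\cite{BLM}. Klein's inequality states that
\[
 \tr f(\tilde B)\ge\tr f(B)+\tr\bigl(f'(B)(\tilde B-B)\bigr)
\]
for symmetric matrices $B,\tilde B$ and a differentiable convex function $f$ on an interval containing both spectra.

\paragraph*{Bessel functions.}
The modified Bessel functions are defined by $e^{\theta(m+1/m)}=\sum_{k\in\mathbb Z}I_k(2\theta)m^k$. For $k\ge1$,
\begin{equation}\label{eq:bessel}
 \frac1{2\pi\ii}\oint_{\Gamma_*}e^{\theta\zeta}m(\zeta)^k\dd\zeta=\frac{kI_k(2\theta)}\theta,\qquad\qquad
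 \sum_{k\ge1}k^2I_k(2\theta)^2=\frac\theta2I_1(4\theta).
\end{equation}
The first identity follows from integration by parts and the substitution $\zeta=m+1/m$. The second is Parseval's identity for the derivative of $e^{2\theta\cos x}$. For fixed $k$, we have $I_k(2\theta)\sim\theta^k/k!$ as $\theta\to0$, and $I_k(2\theta)\sim e^{2\theta}/\sqrt{4\pi\theta}$ as $\theta\to\infty$.

\section{Omitted proof}\label{app:local}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Part (i) follows from Chernoff's inequality and Appendix~\ref{app:glossary}. There are $e^{O(\ell^2)}$ induced subgraphs missing at most $3\ell$ vertices. Hence wop the degree bound, the estimates~\eqref{eq:LD}, and Lemma~\ref{lem:cavity} hold for all of them at once.

(ii) By symmetry, let $\eta=\Im z>0$. Put $\Lambda=h+(n\eta)^{-1/2}$. Let $\mathcal M(z)$ be the largest modulus of an entry of $Q^{1/2}RQ^{1/2}$, which is the resolvent of a symmetric matrix. By the Ward identity, the rows of this matrix have squared norm at most $\mathcal M/\eta$. Its entries therefore have derivatives bounded by $\mathcal M/\eta$, so halving $\eta$ at most doubles $\mathcal M$.

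Suppose that $\mathcal M(z)\le40$ for a graph and for all its one-vertex deletions. Then Lemma~\ref{lem:cavity} applies with $\beta=10/\eta$. By~\eqref{eq:cavity}, we have $R_{vu}\prec\Lambda$ and $R_{vv}-R^\circ_{vv}\prec\Lambda$ for $v\ne u$. Substituting~\eqref{eq:cavity} into $zQ_uR_{uu}-h\sum_{v\in\cN}R_{vu}=1$ gives
\[
 R_{uu}\bigl(zQ_u-h^2\one_\cN^\top R^\circ\one_\cN\bigr)=1-\frac zd\sum_{w\in\cN}T_wR_{wu}=1+O_\prec(\Lambda^2).
\]
Let $\bar m=\frac1n\tr R$. Split $\one_\cN=\xi+p\one$, and use~\eqref{eq:LD} and~\eqref{eq:Rone}. This gives $h^2\one_\cN^\top R^\circ\one_\cN=\bar m+O_\prec(\Lambda)$. Hence $R_{uu}(z-\bar m)=1+O_\prec(\Lambda)$. Averaging over $u$, we obtain
\begin{equation}\label{eq:sce}
 (\bar m-m)(\bar m-1/m)\prec\Lambda,\qquad R_{uu}=\bar m+O_\prec(\Lambda).
\end{equation}
Since $|m|\le1$ and $|1/m|\le|z|+1$, it follows that $\mathcal M(z)\le20$.

For $\eta\ge1$, the bound $\mathcal M\le1$ is trivial. By induction on $k$, we get $\mathcal M\le20$ for $\eta\ge\max\{2^{-k},\ell^C/n\}$ and for all subgraphs missing at most $3\ell-k$ vertices. Fewer than $2\ell$ steps are needed. So~\eqref{eq:sce} holds on the whole domain, for $G$ and for its subgraphs missing boundedly many vertices.

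It remains to select the root. Write the first bound in~\eqref{eq:sce} as $\delta=\ell^C\Lambda$. If $|m-1/m|\le4\sqrt\delta$, then $\bar m-m=O(\sqrt\delta)$. Otherwise the reverse inequality persists as $\eta$ increases, because $|m-1/m|=|z^2-4|^{1/2}$ increases and $\delta$ decreases. At $\eta=10$, the value $\bar m$ is not close to $1/m$. By continuity, it stays within $\sqrt\delta$ of $m$ along the whole vertical segment. This proves (ii).

(iii) Since $hA=H+hpJ-hpI$, part (i) and the Courant--Fischer theorem give $x_2\le2+d^{-1/10}$ and $x_n\ge-2-d^{-1/10}$. For $j\ge2$ and $\eta=\ell^C/n$, part (ii) gives $f_j(u)^2\le\eta\,|\Im R_{uu}(x_j+\ii\eta)|\prec1/n$. The vector $f_1$ is constant.

Finally, let $t=d^{-1/10}/2$, and suppose that $x_2<2-2t$. At $z=2-t+\ii t^3$, we would have $|\Im\bar m|=O(t)$, whereas $|\Im m|\asymp\sqrt t$. This contradicts (ii).
\end{proof}

\end{document}
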